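\documentclass[10pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\spe}{sp}
\DeclareMathOperator{\dv}{div}
\newcommand{\A}{{\mathbb A}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sI}{{\mathcal I}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fo}{{\mathfrak o}}
\newcommand{\step}[1]{\par\smallskip\noindent\underline{Step #1}:}

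\begin{document}

\title{Gabber's presentation lemma without Nisnevich localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when Gabber's presentation lemma holds Zariski locally over an arbitrary base. It always does in fiber-wise codimension at least two. For divisors over $\Z$ the question reduces to a finite system of linear equations, and the answer is positive if the generic fiber is geometrically irreducible.
\end{abstract}

\maketitle

\section{Introduction}

Gabber's presentation lemma compares a closed subscheme of a smooth variety, by means of an \'etale map, with a finite subscheme of a relative affine line. It is due to O.~Gabber over infinite fields \cite{Gab} (see also \cite{CTHK}) and to A.~Hogadi and G.~Kulkarni over finite fields \cite{HK}. Over a field it is a Zariski local statement. J.~Schmidt and F.~Strunk \cite{SS} extended it to Dedekind domains, and N.~Deshmukh, A.~Hogadi, G.~Kulkarni and S.~Yadav \cite{DHKY} to noetherian domains, in both cases with infinite residue fields. T.~Bouis and A.~Kundu \cite[Corollary 2.2]{BK} then treated an arbitrary base (see also \cite{Dru}). These extensions replace both the base and the smooth scheme by Nisnevich neighbourhoods, and \cite[Remark 2.3]{BK} raises the problem of a Zariski local version. Zariski local presentations with the finiteness property are known over Dedekind rings for subschemes of codimension at least two (\cite[Proposition 4.1]{Ces}, \cite[Proposition 2.3]{CF}), and there is a variant for smooth projective schemes over a discrete valuation ring \cite{GP}.

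In this paper we find exactly when a Zariski local presentation exists. We begin with two cases in which the answer is always positive.

\begin{theorem}\label{main}
Let $S$ be any scheme, $X$ a smooth $S$-scheme of pure relative dimension $d\ge 2$, $Z\subset X$ a closed subscheme and $z\in Z$ a point over $s\in S$. Assume one of the following.
\begin{enumerate}
\item[(a)] $\dim Z_s\le d-2$.
\item[(b)] $\dim Z_s\le d-1$, the ring $\sO_{S,s}$ is a discrete valuation ring with fraction field $K$ and residue field algebraic over a finite field, and the $(d-1)$-dimensional irreducible components of $Z_K$ are geometrically irreducible.
\end{enumerate}
Then, after shrinking $S$ and $X$ to Zariski neighbourhoods of $s$ and $z$, there are an $S$-morphism $\Phi=(\Psi,\nu):X\to\A^{d-1}_S\times_S\A^1_S$ and open sets $V\subset\A^{d-1}_S$ and $U\subset\Psi^{-1}(V)$, with $z\in U$, such that
\begin{enumerate}
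\item $Z\cap U=Z\cap\Psi^{-1}(V)$;
\item $\Psi|_Z:Z\to\A^{d-1}_S$ is finite;
\item $\Phi$ is \'etale on $U$;
\item $\Phi$ restricts to a closed immersion $Z\cap U\to\A^1_V$;
\item $\Phi^{-1}(\Phi(Z\cap U))\cap U=Z\cap U$ as schemes.
\end{enumerate}
\end{theorem}

To state the general criterion we fix some notation. Let $S=\Spec R$ with $R$ any semi-local ring. Let $X$ be a smooth affine $S$-scheme of pure relative dimension $d$, $Z\subset X$ a closed subscheme, $P\subset X$ a finite set with image $\Sigma\subset S$, and $1\le m<d$. An \emph{$m$-presentation at $P$} consists of an affine open $X'\supset P$, a map $\Phi=(\Psi,\nu):X'\to\A^m_S\times_S\A^{d-m}_S$ and open sets $V$ and $U\supset P$ which satisfy (1)--(5), with $Z\cap X'$, $\A^m_S$, $\A^{d-m}_V$ in place of $Z$, $\A^{d-1}_S$, $\A^1_V$. The base is not changed at all. We assume:
\begin{enumerate}
\item[(H1)] $\dim Z_s\le m$ for all $s\in\Sigma$;
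\item[(H2)] if $s\in\Sigma$ and $k(s)$ is finite, the reduced scheme formed by the closed points of $X_s$ that belong to $P$ embeds into $\A^d_{k(s)}$.
\end{enumerate}
When $P\subset Z$, both conditions are necessary near $P$. The second is automatic if $P$ is one point.

By an \emph{$m$-slice} of $Z$ we mean a closed subscheme $D\subset Z$, possibly empty, which is finite over $S$ and whose ideal is locally generated by $m$ elements. The word component always means irreducible component.

\begin{theorem}\label{criterion}
Assume {\rm(H1)} and {\rm(H2)}. An $m$-presentation at $P$ exists if and only if $Z$ has an $m$-slice which meets every $m$-dimensional component of a fiber of $Z\to S$ that contains a point of $P$.
\end{theorem}

Over arithmetic bases the criterion becomes numerical. Let $R$ be a semi-local Dedekind domain with fraction field $K\neq R$, and let all fibers of $Z$ have dimension at most $m$. Fix a finite extension $L/K$ such that the reduced $m$-dimensional components $W$ of $Z_L$ are geometrically integral, and let $R'$ be the integral closure of $R$ in $L$. For a closed point $w$ of $\Spec R'$, let $\spe_w(W)$ be the cycle of the fiber at $w$ of the closure $\overline W\subset Z_{R'}$. A \emph{weight} is a function $\lambda$ from the $m$-dimensional components of the closed fibers $Z_w$ to $\Q_{\ge0}$, extended linearly to cycles, such that for every $W$ the number
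\[
\lambda(W):=\lambda(\spe_w(W))
\]
is independent of $w$. We call $Z$ \emph{balanced at $P$} if some weight is positive on every $m$-dimensional component of a closed or generic fiber of $Z_{R'}$ whose image in $Z$ contains a point of $P$.

\begin{theorem}\label{arithmetic}
In this situation assume {\rm(H2)}, and assume that the residue fields of $R$ at its maximal ideals are algebraic over finite fields. Then an $m$-presentation at $P$ exists if and only if $Z$ is balanced at $P$.
\end{theorem}

The assumption on the base in Theorem \ref{main}(b) is optimal, in the following sense.

\begin{theorem}\label{sharp}
Let $d\ge2$, and let $R$ be a normal local domain of positive dimension, essentially of finite type over $\Z$ or over a field. Suppose that $R$ is not a discrete valuation ring with residue field algebraic over a finite field. Then there is a hypersurface in $\A^d_R$, smooth over $R$ with geometrically integral fibers, which has no $(d-1)$-presentation at any of its points.
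\end{theorem}

The main difficulty is the finiteness (2). In \cite{SS} and \cite{DHKY} it comes from W.~Kai's construction of fiber-wise dense compactifications \cite{Kai}, which is Nisnevich local. In Section \ref{sec-finite} we obtain it instead from the theorem of Zariski and Fujita on linear systems with finite base locus. Section \ref{sec-pres} passes from a finite map to a presentation. In Section \ref{sec-arith} we construct slices by applying Rumely's local-global principle to a Hilbert scheme, and Section \ref{sec-ex} contains the counterexamples.

\section{Finite maps to affine space}\label{sec-finite}

Throughout this section $S=\Spec R$ is semi-local, $Z=\Spec B$ is of finite type over $S$, and $m\ge1$. Our aim is the following local form of Noether normalization.

\begin{theorem}\label{noether}
Let $P\subset Z$ be a finite set with image $\Sigma\subset S$, and assume $\dim Z_s\le m$ for $s\in\Sigma$. The following are equivalent.
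\begin{enumerate}
\item Some $m$-slice meets every $m$-dimensional component of a fiber that contains a point of $P$.
\item Some principal open neighbourhood of $P$ has a finite $S$-morphism to $\A^m_S$.
\item Some open neighbourhood of $P$ has a finite $S$-morphism to $\A^m_S$.
\end{enumerate}
\end{theorem}

\begin{remark}
For curves over a valuation ring, the relation between finite maps, contractions and finite quasi-sections is classical; see \cite[\S6.7]{BLR}, \cite{Pol} and \cite{GMP}.
\end{remark}

\begin{remark}\label{equations}
Let $I$ be the ideal of an $m$-slice $D$. Since $B/I$ is semi-local, $I/I^2$ is generated by $m$ elements. By Nakayama's lemma, $D$ is open and closed in $V(f_1,\dots,f_m)$ for any lifts $f_i\in I$ of such generators. Conversely, an open and closed subscheme of any $V(f_1,\dots,f_m)$ which is finite over $S$ is an $m$-slice.
\end{remark}

The first two lemmas allow us to make choices in several fibers at once.

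\begin{lemma}\label{approx}
For each $s$ in a finite set $\Sigma\subset S$, let $\Omega_s\subset k(s)^n$ be non-empty. If $k(s)$ is infinite, assume that $\Omega_s$ contains the non-vanishing set of a non-zero polynomial. Then some element of $R^n$ maps into every $\Omega_s$.
\end{lemma}

\begin{proof}
Order the primes in $\Sigma$ so that $\fp_i\not\subset\fp_j$ for $i<j$, and suppose that $v\in R^n$ works for $\fp_1,\dots,\fp_{j-1}$. The image of $\mathfrak a=\fp_1\cdots\fp_{j-1}$ in the domain $R/\fp_j$ is a non-zero ideal. It is all of $k(\fp_j)$ if this field is finite, and it is infinite otherwise. So we can make $v$ work for $\fp_j$ as well by adding elements of $\mathfrak a$ to its coordinates.
\end{proof}

\begin{lemma}\label{bertini}
Let $\Sigma\subset S$ be finite, $b\in B$, and $J\subset B$ an ideal such that $V(J)_s$ is finite whenever $s\in\Sigma$ has finite residue field. Let $\Gamma_1,\dots,\Gamma_r$ be integral closed subschemes of positive dimension of fibers or geometric fibers of $Z$ over $\Sigma$, none contained in $V(J)$. Then there is $f\in b+J$ such that
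\begin{enumerate}
\item $f$ does not vanish identically on any $\Gamma_i$;
\item if $\dim\Gamma_i\ge2$, then $(\Gamma_i\cap V(f))\setminus V(J)$ is irreducible; it is integral if moreover $\Gamma_i$ lies in the geometric fiber over a point with infinite residue field.
\end{enumerate}
\end{lemma}

\begin{proof}
An integral subscheme of a fiber is the image of any of its geometric components, so we may assume that all $\Gamma_i$ lie in geometric fibers.

Suppose $k(s)$ is finite, and embed $Z_s$ in an affine space. By \cite[Theorem 1.2 and Lemma 3.1]{CP}, the hypersurfaces over $k(s)$ which contain none of the $\Gamma_i$ over $s$, and which have irreducible intersection with those of dimension at least $2$, have density one. The polynomials which agree with $b$ on the finite scheme $V(J)_s$ have positive density. As $R\to k(s)$ is surjective, there is $j_s\in J$ such that $b+j_s$ works over $s$.

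Now choose a list $j_1,\dots,j_n\in J$ containing all the $j_s$, generators of $J\sO_{Z_s}$ for every $s\in\Sigma$, and the products of these generators with a set of generators of the $R$-algebra $B$. Then $[b:j_1:\dots:j_n]$ is an immersion on $Z_s\setminus V(J)$. If $k(s)$ is infinite, Bertini's theorem \cite[Th\'eor\`emes 6.3 and 6.10]{Jou} shows that $b+\sum a_ij_i$ works over $s$ for general $(a_i)\in k(s)^n$. We conclude by Lemma \ref{approx}.
\end{proof}

The next lemma is the theorem of Zariski and Fujita (\cite{Zar}, \cite{Fuj}). We include a proof, along Fujita's lines, because we need it over a ring.

\begin{lemma}\label{ZF}
Let $Y$ be proper over a noetherian ring $A$, and let $f_1,\dots,f_m$ be sections of a line bundle $\sL$ whose common zero scheme $D$ is finite over $A$. Then $H^0(Y,\sL^n)\to H^0(D,\sL^n)$ is surjective for large $n$.
\end{lemma}

\begin{proof}
Let $\sI$ be the ideal of $D$. For a coherent sheaf $\sF$, regard $M^i(\sF)=\bigoplus_{n\ge0}H^i(Y,\sF\otimes\sL^n)$ as a graded $A[T_1,\dots,T_m]$-module, with $T_j$ acting by $f_j$. We show by descending induction on $i$ that it is finitely generated for all $i\ge1$ and all $\sF$. It vanishes for large $i$. Let $\sK$ be the kernel of the surjection $(\sF\otimes\sL^{-1})^{\oplus m}\to\sI\sF$ given by the $f_j$, and consider
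\[
M^i(\sF\otimes\sL^{-1})^{\oplus m}\longrightarrow M^i(\sI\sF)\longrightarrow M^i(\sF).
\]
The cokernel of the first map embeds in $M^{i+1}(\sK)$, so it is finitely generated. The second map is surjective because $D$ is affine. Hence the cokernel of the composite is finitely generated. It agrees with $M^i(\sF)/(T_1,\dots,T_m)M^i(\sF)$ in positive degrees, and $H^i(Y,\sF)$ is a finite $A$-module. The graded Nakayama lemma completes the induction.

The cokernel of $M^0(\sO_Y)\to M^0(\sO_D)$ is a submodule of $M^1(\sI)$, hence is finitely generated. It is killed by every $T_j$, so it vanishes in large degrees.
\end{proof}

\begin{proposition}\label{key}
Let $f_1,\dots,f_m\in B$ and suppose that $D=V(f_1,\dots,f_m)$ is finite over $S$. Then there are $n\ge1$ and $g\in B$ with $g|_D=1$ such that
\[
\varphi=[g:f_1^n:\dots:f_m^n]:Z\to\P^m_S
\]
is finite over an open neighbourhood $O$ of the section $o=[1:0:\dots:0]$.
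\end{proposition}

\begin{proof}
We prove this for any ring $R$. The conclusion is preserved by base change and by passage to closed subschemes. The finiteness of $D$ is expressed by finitely many integral equations, which involve finitely many of the relations defining $B$. So we may assume that $R$ is finitely generated over $\Z$.

Embed $Z$ in an affine space, let $Y_0$ be its projective closure, and extend the $f_i$ to sections of $\sO_{Y_0}(e)$ for a common $e$. The scheme $D$ is open in their common zero scheme, and it is closed because it is finite over $S$. So this zero scheme is $D\sqcup D'$ with $D'\cap Z=\emptyset$. Let $Y$ be the blowup of $Y_0$ along $D'$, and let $\sL$ be the pullback of $\sO(e)$ tensored with the ideal of the exceptional divisor. Then $Z$ is open in $Y$, $\sL|_Z=\sO_Z$, and the $f_i$ extend to sections of $\sL$ with common zero scheme exactly $D$.

By Lemma \ref{ZF}, some $g\in H^0(Y,\sL^n)$ restricts to $1$ on $D$. The resulting map $\varphi$ extends to a proper morphism $Y\to\P^m_S$, under which the preimage of $o$ has support $D$. So $D$ lies in the open set $Z^\circ\subset Z$ where $\varphi$ is quasi-finite. Take for $O$ the complement of the image of $Y\setminus Z^\circ$.
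\end{proof}

\begin{lemma}\label{shrink}
Let $\varphi:Z\to\P^m_S$ be quasi-finite with $\varphi^*\sO(1)$ trivial, and finite over an open set $O$ which meets every closed fiber. Let $\Delta\subset Z$ be a closed subset whose closed fibers have dimension less than $m$. Then every finite subset of $Z\setminus\Delta$ lies in a principal open of $Z$ which misses $\Delta$ and is finite over $\A^m_S$.
\end{lemma}

\begin{proof}
By Zariski's main theorem, $Z$ is a dense open subscheme of a scheme $Y$ finite over $\P^m_S$. Over $O$ it is also closed in $Y$, so $Y\setminus Z$ lies over the complement of $O$. Thus the closed fibers of $(Y\setminus Z)\cup\Delta$ have dimension less than $m$.

Since $\sO_Y(1)$ is ample, some positive power has a section $h_0$ which vanishes on $(Y\setminus Z)\cup\Delta$, but neither at the given points nor at the generic points of the $m$-dimensional components of the closed fibers of $Y$. For $i=1,\dots,m$ choose a section $h_i$ of a positive power which is non-zero at the generic points of the closed fibers of $V(h_0,\dots,h_{i-1})$. Then $V(h_0,\dots,h_m)$ is proper over $S$ with empty closed fibers, so it is empty. Suitable powers of the $h_i$ define a morphism $Y\to\P^m_S$, which is finite by ampleness. The preimage of $\A^m_S$ is $Y\setminus V(h_0)$. It is a principal open of $Z$ because $\varphi^*\sO(1)$ is trivial.
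\end{proof}

\begin{proof}[Proof of Theorem \ref{noether}]
Clearly (2) implies (3). Given a finite map $Z'\to\A^m_S$ as in (3), the preimage of the zero section is an $m$-slice of $Z$. Every $m$-dimensional component of $Z'_s$ maps onto $\A^m_s$, so this slice satisfies (1). Now let $D$ be a slice as in (1). We shall find a principal open containing $P\cup D$ which is finite over $\A^m_S$. Note that an open set contains $D$ as soon as it contains the finitely many closed points of $D$.

\step{1} We prepare $P$. Replace each $z\in P$ by a specialization which is closed in the fiber of $z$ and lies only on those components of the fiber that contain $z$. Then discard the points which specialize to a point of $D$ or to another point of $P$. Now the closure $\overline P$ is disjoint from $D$, and each point of $P$ is isolated in its fiber of $\overline P$. The union of the sets $\overline P_s\setminus P$, for $s$ closed in $S$, is closed and disjoint from $P\cup D$. After passing to a principal open which contains $P\cup D$ and misses this union, we may assume that the closed fibers of $\overline P$ are finite.

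\step{2} We choose equations. Let $I$ be the ideal of $D$ and let $J$ be the intersection of $I^2$ with the ideal of $\overline P$. Every point of $P\cup D$ is isolated in its fiber of $V(J)$. Choose $b_1,\dots,b_m\in I$ generating $I/I^2$, with $b_1,\dots,b_{m-1}$ equal to $0$ and $b_m$ equal to $1$ on $\overline P$. We find $f_i\in b_i+J$, for $1\le i\le m-1$, such that the following holds.
\begin{enumerate}
\item[$(*_i)$] Every component of a fiber of $V(f_1,\dots,f_i)$ that contains a point of $P$ has dimension at most $m-i$, and meets $D$ if its dimension is $m-i$.
\end{enumerate}
Statement $(*_0)$ is our hypothesis. Given $(*_{i-1})$, obtain $f_i$ by applying Lemma \ref{bertini} to the positive-dimensional components occurring in $(*_{i-1})$. Let $\Gamma'$ be a component as in $(*_i)$, containing $z\in P$. It is a component of $\Gamma\cap V(f_i)$ for some $\Gamma$ as in $(*_{i-1})$. Either $\Gamma$ is a point or $\dim\Gamma'=\dim\Gamma-1$, so $\dim\Gamma'\le m-i$. If equality holds, then $\dim\Gamma=m-i+1\ge2$ and $\Gamma$ contains a point $y\in D$. Since $f_i(y)=0$, some component $\Gamma''$ of $\Gamma\cap V(f_i)$ contains $y$. Both $\Gamma'$ and $\Gamma''$ have positive dimension and pass through an isolated point of the fiber of $V(J)$, so neither lies in $V(J)$. By Lemma \ref{bertini}(2), $\Gamma'=\Gamma''$. This proves $(*_i)$.

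\step{3} Put $f_m=b_m$. By Remark \ref{equations}, $V(f_1,\dots,f_m)\setminus D$ is closed, and it misses $P$. After shrinking $Z$ again we may assume $V(f_1,\dots,f_m)=D$. Let $\varphi$ and $O$ be given by Proposition \ref{key}.

We claim that $\varphi$ is quasi-finite at each $z\in P$. Let $s$ be the image of $z$. The fiber $\varphi^{-1}(\varphi(z))$ is a closed subset of $V(f_1,\dots,f_{m-1})_s$, and it misses $D$ because $f_m(z)\neq0$. By $(*_{m-1})$, each component of $V(f_1,\dots,f_{m-1})_s$ through $z$ is either $\{z\}$ or a curve meeting $D$. So the fiber contains no curve through $z$, as claimed.

Choose a principal open $Z'\supset P\cup D$ on which $\varphi$ is quasi-finite. Remove from $O$ the image of $\varphi^{-1}(O)\setminus Z'$, which is closed in $O$ and disjoint from $o$. Then Lemma \ref{shrink} applies to $\varphi|_{Z'}$, with $\Delta=\emptyset$, and gives (2).
\end{proof}

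\section{The Zariski local presentation lemma}\label{sec-pres}

We return to the setting of Theorem \ref{criterion}. Call a map $\Phi=(\Psi,\nu):X\to\A^m_S\times_S\A^{d-m}_S$ \emph{good at $P$} if
\begin{enumerate}
\item[(i)] $\Psi|_Z$ is finite;
\item[(ii)] $\Phi$ is \'etale at every point of the finite set $F=P\cup(Z\cap\Psi^{-1}(\Psi(P)))$;
\item[(iii)] $\Phi$ is injective on the geometric points of $F$.
\end{enumerate}

\begin{theorem}\label{good}
Assume {\rm(H2)}, and assume that there is a finite $S$-morphism $f:Z\to\A^m_S$. Then, after specializing the points of $P$ within their fibers and replacing $X$ by a principal open neighbourhood of $P$, there is a map which is good at $P$.
\end{theorem}

For infinite residue fields this is a dimension count, as in \cite{Gab} and \cite{CTHK}. For finite residue fields we count points, as Hogadi and Kulkarni do in \cite{HK}. We use Poonen's device \cite{Poo} of adding $p$-th powers, which changes the values of a function but not its differential.

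\begin{proof}
Specialize the points of $P$ to closed points of their fibers. Over a finite field we take the new points to have large and distinct degrees, so that (H2) is preserved.

\step{1} We shrink $X$. Let $s\in\Sigma$ have finite residue field $\F_q$, and let $a$ be the degree of the reduced scheme $P_s$. Since $\F_q$ is perfect, the values and differentials of a function on $X_s$ can be prescribed independently at finitely many closed points. So there is a map $t=(t_1,\dots,t_d):X_s\to\A^d_s$ which embeds $P_s$ and is \'etale at $P_s$ and at some point of each component of $Z_s$. Choose $C$ with $\#Z_s(\F_{q^n})\le Cq^{mn}$ for all $n$. Then choose $r\ge a$ so large that
\begin{equation}\label{tail}
aC\sum_{n>r}q^{-n/2}<1
\end{equation}
and that $\A^1_s$ has at least $q^{n/2}$ closed points of each degree $n>r$. Let $\Delta_s$ consist of the points of $Z_s$ where $t$ is not \'etale and the closed points of $Z_s\setminus P$ of degree at most $r$. It is closed in $Z$, misses $P$, and has dimension less than $m$.

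Apply Lemma \ref{shrink} to $f$ and the union of the $\Delta_s$. By prime avoidance, the function defining the resulting neighbourhood of $P\cap Z$ lifts to a function on $X$ which is invertible on $P$. After shrinking $X$ and changing $f$, we may therefore assume that all $\Delta_s$ are empty. The constants $C$ and $r$ remain valid.

\step{2} We produce many finite maps. Embed $X$ in an affine space with coordinates $x_j$. On $Z$, each $x_j$ satisfies a monic equation whose coefficients are polynomials in $f_1,\dots,f_m$ over $R$. Let $e\ge1$ bound the degrees of these polynomials. Lift the $f_i$ to polynomials in the $x_j$, and consider the maps $\Psi=(\psi_1,\dots,\psi_m)$ with
\begin{equation}\label{family}
\psi_i=f_i^N+u_i,\qquad u_i\in R[x],\quad\deg u_i<N/e .
\end{equation}
All of them are finite on $Z$. Indeed, let $|\cdot|$ be a valuation of $\sO(Z)$ which is at most $1$ on $R$ and on the $\psi_i$, and put $\rho=\max(1,|f_1|,\dots,|f_m|)$. Then $|x_j|\le\rho^e$. If $\rho>1$, then $|u_i|<\rho^N$ for all $i$, so $|\psi_i|=\rho^N>1$ for some $i$, a contradiction. Hence all $|x_j|\le1$, and $\sO(Z)$ is integral over $R[\psi_1,\dots,\psi_m]$.

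We take $N$ large and divisible by the characteristics of the finite fields $k(s)$, $s\in\Sigma$. The coordinates of $\nu$ will be polynomials of degree at most $N'$, where $N'\ge2$ is large enough to allow the choices made in Step 3. Conditions (ii) and (iii) can be checked on the fibers over $\Sigma$. By Lemma \ref{approx}, applied to the coefficients of the $u_i$ and of $\nu$, it suffices to show that they hold for some choice when $k(s)$ is finite, and for a general choice when $k(s)$ is infinite.

\step{3} Let $k(s)=\F_q$ have characteristic $p$, and let $\delta$ be the largest integer with $p\delta<N/e$. Choose $h_1,\dots,h_m$ independently and uniformly among the polynomials over $\F_q$ of degree at most $\delta$ such that $h_i=-f_i^{N/p}$ on $P_s$. Put
\[
\psi_i=t_i+(f_i^{N/p}+h_i)^p .
\]
For large $N$ this has the form \eqref{family}. Moreover $d\psi_i=dt_i$, and $\psi_i=t_i$ on $P_s$.

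Let $y\in Z_s\setminus P$ be a closed point of degree $n\le\delta-a$. Polynomials of degree at most $\delta$ surject onto the functions on $P_s\cup\{y\}$, so the value of $\Psi$ at $y$ is uniformly distributed in $k(y)^m$. Since $\Psi(P_s)$ has at most $a$ geometric points, $y$ lies in $F$ with probability at most $aq^{-mn}$. The expected number of points of degree $n$ in $F_s\setminus P$ is therefore at most $aC$. By Markov's inequality and \eqref{tail}, for some choice of the $h_i$ there are at most $q^{n/2}$ such points for every $n$ with $r<n\le\delta-a$.

The same bound holds for $n>\delta-a$ when $N$ is large. Indeed, $F_s\setminus P$ is contained in at most $a$ fibers of the finite map $\Psi|_{Z_s}$, whose coordinates have degree $O(N)$. So it has $O(N^m)$ points by B\'ezout's inequality, while $\delta$ grows linearly with $N$. By Step 1 it has no points of degree at most $r$.

Thus the reduced scheme $F_s\setminus P$ embeds into $\A^1_s$. Put $\nu_j=t_{m+j}+g_j^p$, where the $g_j$ vanish on $P_s$ and the values of $g_1$ are chosen so that $\nu_1$ is such an embedding. Then $d\Phi=dt$, which gives (ii). The map $\Phi$ embeds both $P_s$ and $F_s\setminus P$. The two images are disjoint, as their points have degree at most $a$ and greater than $r$ respectively. This gives (iii).

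\step{4} Let $k(s)$ be infinite, and work over its algebraic closure. Put $Z^+=Z_s\cup P_s$, and fix a point $z$ of $P_s$. Every coordinate of $\Phi$ may be changed by an arbitrary quadratic polynomial. Hence the values of $\Phi$ at three distinct points can be prescribed independently, and so can its value and differential at one point together with its value at another. The following conditions on the coefficients therefore have the stated codimension.
\begin{itemize}
\item $d\Phi$ is singular at $z$: codimension $1$.
\item For a given $y\in Z^+\setminus\{z\}$, we have $\Psi(y)=\Psi(z)$, and either $d\Phi$ is singular at $y$ or $\nu(y)=\nu(z)$: codimension at least $m+1$.
\item For given distinct $y,y'\in Z^+\setminus\{z\}$, we have $\Psi(y)=\Psi(y')=\Psi(z)$ and $\nu(y)=\nu(y')$: codimension at least $2m+1$.
\end{itemize}
As $\dim Z^+\le m$, a general $\Phi$ satisfies none of them, for any $z$, $y$, $y'$. This gives (ii) and (iii).
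\end{proof}

The sets $U$ and $V$ are obtained in the usual way (compare \cite[\S3]{CTHK} and \cite[Lemmas 2.13 and 2.14]{SS}). Here $S$ may be any affine scheme.

\begin{lemma}\label{UV}
If $\Phi$ is good at $P$, then there are $U$ and $V$ which make it an $m$-presentation at $P$.
\end{lemma}

\begin{proof}
For $y\in\Psi(P)$ the map $Z_y\to\A^{d-m}_y$ is finite, unramified and radicial, hence a closed immersion. The cokernel of $\sO(\A^d_S)\to\sO(Z)$ is a finite $\sO(\A^m_S)$-module, and by Nakayama's lemma its support misses $\Psi(P)$. Let $V$ be the complement of this support and of the image of the locus in $Z$ where $\Phi$ is not \'etale. Then $\Psi(P)\subset V$, and $Z_V=Z\cap\Psi^{-1}(V)$ is embedded by $\Phi$ as a closed subscheme of $\A^{d-m}_V$.

Let $U_0$ be the \'etale locus of $\Phi$ in $\Psi^{-1}(V)$. The preimage of $\Phi(Z_V)$ in $U_0$ is \'etale and separated over $\Phi(Z_V)$ and has a section, so it equals $Z_V\sqcup Z''$ with $Z''$ closed in $U_0$. A point of $P\cap Z''$ would have the same image as a different point of $F$, contrary to (iii). Take $U=U_0\setminus Z''$.
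\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
A presentation gives a slice by Theorem \ref{noether}. Conversely, given a slice, that theorem provides a principal open neighbourhood of $P\cap Z$ in $Z$ which is finite over $\A^m_S$. By prime avoidance it is the intersection of $Z$ with a principal open neighbourhood of $P$ in $X$. Now apply Theorem \ref{good} and Lemma \ref{UV}.
\end{proof}

\begin{remark}\label{spread}
Let $S$ be any affine scheme, and suppose that the slice exists over the semi-local ring of $S$ at $\Sigma$. The principal open and the good map constructed above extend over a Zariski neighbourhood of $\Sigma$, since (i) involves finitely many integral equations while (ii) and (iii) concern only the fibers over $\Sigma$. Lemma \ref{UV} then gives a presentation over this neighbourhood.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main}(a)]
We may assume that $S$ and $X$ are affine. Over $\sO_{S,s}$, with $m=d-1$ and $P=\{z\}$, the empty slice satisfies the condition of Theorem \ref{criterion}. Apply Remark \ref{spread}.
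\end{proof}

\begin{remark}
For $d\ge2$ the theorems of \cite{DHKY} and \cite{BK} also follow. Choose a closed point on each $(d-1)$-dimensional component of $Z_s$, and $d-1$ functions on $Z$ which have these points among their isolated common zeros in $Z_s$. Over the henselization of $S$ at $s$, the connected components of the zero scheme through these points are finite, so they form a slice. This slice is defined over a Nisnevich neighbourhood of $s$.
\end{remark}

\section{Arithmetic bases}\label{sec-arith}

In this section $R$, $L$ and $R'$ are as in Theorem \ref{arithmetic}. By the Krull--Akizuki theorem, $R'$ is again a semi-local Dedekind domain whose residue fields at maximal ideals are algebraic over finite fields. We use Rumely's local-global principle (\cite{Rum}, \cite{MB}) in the following form, which is a special case of \cite[Theorem 7.9]{GLL}.

\begin{theorem}\label{rumely}
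Let $Y\to\Spec R'$ be separated, surjective and of finite type, with $Y$ irreducible and $Y_L$ geometrically irreducible. Then $Y$ has a closed subscheme which is finite and surjective over $\Spec R'$.
\end{theorem}

\begin{proposition}\label{slices}
Let $Z$ be affine of finite type over $R$ with fibers of dimension at most $m$, where $m\ge1$, and let $\lambda$ be a weight. Then $Z$ has an $m$-slice which meets the image of every component of positive weight of a closed or generic fiber of $Z_{R'}$.
\end{proposition}

\begin{proof}
We cut $Z$ down to a relative curve, construct a divisor on it after an extension of $R$, and take a norm.

\step{1} Reduction to $m=1$. Let $m\ge2$. On each $m$-dimensional component $\Gamma$ of a closed fiber $Z_w$ choose a closed point $y_\Gamma$ lying on no other component. Let $J$ be the ideal of the images of these points in $Z$. Apply Lemma \ref{bertini} with $b=0$ to all positive-dimensional components of all geometric fibers, and put $Z_1=V(f)$. The fibers of $Z_1$ have dimension at most $m-1$. The $(m-1)$-dimensional components of $(Z_1)_L$ are the schemes $W_1=W\cap V(f)$, which are geometrically integral.

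For each $\Gamma$ choose a component $\Gamma_1$ of $\Gamma\cap V(f)$ through $y_\Gamma$, and let $\mu_\Gamma$ be its multiplicity in $\dv(f|_\Gamma)$. Put $\lambda_1(\Gamma_1)=\lambda(\Gamma)/\mu_\Gamma$, and let $\lambda_1$ be zero on the remaining components. Since $\Gamma_1$ lies in no component other than $\Gamma$, we have $\lambda_1(\dv(f|_\Gamma))=\lambda(\Gamma)$. On $\overline W$ the divisor of $f$ is $\overline{W}_1$, and it has no component in common with the fiber at $w$. The commutativity of the intersection of these two Cartier divisors \cite[Theorem 2.4, Case 1 of the proof]{Ful} gives the equality of cycles $\spe_w(W_1)=\dv(f)\cdot\spe_w(W)$. Hence $\lambda_1(\spe_w(W_1))=\lambda(W)$ for all $w$, and $\lambda_1$ is a weight for $Z_1$. An $(m-1)$-slice of $Z_1$ as required for $\lambda_1$ is an $m$-slice of $Z$ as required for $\lambda$.

\step{2} Let $m=1$ and $Z'=(Z_{R'})_{\rm red}$. Remove from $Z'$ the closures of the isolated points and of the non-smooth points of the generic fiber. In each closed fiber, remove also the isolated points, the points lying on two components, and the embedded points of the fibers of $Z'$ and of the $\overline W$. We have removed a closed set with finite fibers. What remains is a disjoint union $C\sqcup C'$, where $C'$ consists of reduced curves contained in closed fibers and $C$ is flat over $R'$. The generic fiber of $C$ is smooth, and its closed fibers are Cohen--Macaulay curves with disjoint components. We keep the names $W$, $\overline W$, $\Gamma$ for the intersections of these schemes with $C$.

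For each component $\Gamma$ of a closed fiber $C_w$, choose an effective Cartier divisor $D_\Gamma$ on $C_w$ supported at a closed point of $\Gamma$. Let $d_\Gamma>0$ be the degree over $k(w)$ of its restriction to the reduced curve $\Gamma$. Scale $\lambda$ so that all $\lambda(\Gamma)/d_\Gamma$ are integers, and put
\[
D_w=\sum_{\Gamma\subset C_w}\frac{\lambda(\Gamma)}{d_\Gamma}D_\Gamma .
\]
By lifting local equations, we extend $D_w$ to a Cartier divisor which is finite and flat over the henselization of $R'$ at $w$. Its restriction to $\overline W$ is also finite and flat, because $\overline W_w$ has no embedded points. The degree of this restriction, computed on the closed fiber, is $\lambda(\spe_w(W))=\lambda(W)$.

\step{3} Let $H$ be the Hilbert scheme of subschemes of $C$ of length $\sum_W\lambda(W)$. It is quasi-projective over $R'$. The geometrically irreducible scheme $\prod_W\Sym^{\lambda(W)}W$ is open and closed in $H_L$. Let $\overline Y$ be its closure in $H$. By Step 2, $\overline Y$ contains the point $[D_w]$ for every $w$. This is where we use that $\lambda$ is a weight.

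Remove from $\overline Y$ the points whose subscheme is not locally principal, and the points of each closed fiber $\overline Y_w$ whose subscheme misses some $\Gamma\subset C_w$ of positive weight. The first set is closed because the universal family is finite and flat. The second is closed because, in addition, $\Gamma$ is open and closed in $C_w$. The remaining open set $Y$ contains the generic fiber and all the $[D_w]$. By Theorem \ref{rumely} it has a point with values in a domain $R_1\supset R'$ finite over $R'$.

This point is a locally principal subscheme of $C_{R_1}$, finite over $R_1$. Add to it the base change of one regular closed point of each component of $C'$. We obtain a $1$-slice of $Z'_{R_1}$ whose image in $Z'$ meets every component of positive weight. By Remark \ref{equations} it is open and closed in the zero scheme of one function. Lifting this function gives a $1$-slice of $Z_{R_1}$ with the same support.

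\step{4} Since $R_1$ is integral over $R$, this slice comes from a $1$-slice $D_0\subset Z_{R_0}$, for a finite $R$-subalgebra $R_0\subset R_1$. The $R$-module $R_0$ is torsion-free, hence free. Let $D$ be the image of $D_0$ in $Z$. Both $D$ and its preimage in $Z_{R_0}$ are finite over $R$. So the ideal of $D_0$ contains an element $g$ which generates it in a neighbourhood of that preimage. The zero set of the norm $N_{R_0/R}(g)$ is the image of $V(g)$, and $D$ is open and closed in it. Therefore $D$ is the support of a $1$-slice of $Z$, and this slice has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{arithmetic}]
If $Z$ is balanced at $P$, apply Proposition \ref{slices} and Theorem \ref{criterion}. Conversely, a presentation gives an open set $Z^\circ\supset P\cap Z$ of $Z$ which is finite over $\A^m_R$. For an $m$-dimensional component $\Gamma$ of $Z_w$, let $\lambda(\Gamma)$ be the degree of $\Gamma\cap Z^\circ_w$ over $\A^m_{k(w)}$. It is positive exactly when this intersection is non-empty. Localize the coordinate ring of $\overline W\cap Z^\circ_{R'}$ at the generic point of $\A^m_{k(w)}$. We get a finite torsion-free, hence free, module over a discrete valuation ring. Computing its rank at the two points shows that $\lambda(\spe_w(W))$ is the degree of $W\cap Z^\circ_L$ over $\A^m_L$. So $\lambda$ is a weight, and it is positive on the required components.
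\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Shrink $S$ and $X$ so that they are affine and all fibers of $Z$ have dimension at most $m=d-1$. Take $R=\sO_{S,s}$. By hypothesis we may choose $L$ purely inseparable over $K$. Then $R'$ is local, so the constant function $1$ is a weight and $Z_R$ is balanced at $z$. Apply Proposition \ref{slices} and Remark \ref{spread}.
\end{proof}

\begin{remark}
If $Z$ is flat and surjective over the semi-local ring $R$, and $Z_K$ is geometrically irreducible of dimension $m$, then $Z$ is balanced at every $P$. Indeed, there is only one $W$, each $\spe_w(W)$ is non-zero, and we can scale $\lambda$ separately on each fiber.
\end{remark}

\section{Counterexamples}\label{sec-ex}

We first give two divisors over localizations of $\Z$ which are not balanced. In both, $d=2$ and $m=1$.

\begin{example}
Let $R=\Z_{(5)}$, $X=\Spec R[x,y,(x-3)^{-1}]$ and $Z=V(x^2+1)$. Take $L=\Q(i)$. Each of the lines $x=\pm i$ specializes to zero at one of the two primes above $5$, and to the whole fiber at the other. So every weight is zero, and there is no presentation at any point of $Z$. Thus geometric irreducibility cannot be weakened to irreducibility in Theorem \ref{main}(b).
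\end{example}

\begin{example}
Let $Z\subset\A^2_\Z$ be the union of $W=V(y)$ and $W'=V(4y^2+3y+6x)$. By Theorem \ref{main}(b) there is a presentation near the origin of the fiber at $2$, and also near the origin of the fiber at $3$. There is none near both points at once. Indeed, let $\Gamma_p$ be the line $y=0$ in the fiber at $p$. A weight satisfies $\lambda(\Gamma_2)=\lambda(\Gamma_3)$ because of $W$, and $\lambda(\Gamma_2)=2\lambda(\Gamma_3)$ because of $W'$.
\end{example}

Now let $R$ be as in Theorem \ref{sharp}, with fraction field $K$. The obstruction will be a point of infinite order, no multiple of which lifts to the generic fiber. This idea goes back to Raynaud's counterexample to the local-global principle over $\overline\Q[x]_{(x)}$ (see the introduction of \cite{GLL}, and \cite[\S6.7]{BLR}).

\begin{lemma}\label{elliptic}
There are a height one prime $\fp\subset R$, a non-zero $a\in\fp$, an elliptic curve $E$ over $R$ and a point $\sigma\in E(R/a)$, such that $\sigma$ has infinite order in $E(k(\fp))$ while the image of $E(K)=E(R_\fp)$ in $E(k(\fp))$ is torsion.
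\end{lemma}

\begin{proof}
We use quadratic twists. The twist of an elliptic curve by an \'etale double cover with involution $\tau$ is an elliptic curve whose points are the points $Q$ over the cover with $\tau Q=-Q$.

\step{1} Let $\fo$ be $\Z_{(\ell)}$ or $\F_\ell[t]_{(t)}$, with fraction field $k_1$. Let $\overline E$ be the curve $y^2+y=x^3$ over $\F_\ell$, or $y^2+y=x^3-x$ if $\ell=3$. The double cover $x:\overline E\to\P^1$ is \'etale over $0$. Suppose given fields $k_1\subset k_0\subset K'$, with $K'$ finitely generated over $k_0$. We claim that the equation of $\overline E$ lifts to a Weierstrass equation $E_0$ over $\fo$ such that every $K'$-point of every $k_0$-form of $E_0$ is algebraic over $k_0$.

A point which is not algebraic makes $E_0$, over $\overline{k}_0$, a quotient of the Albanese variety of a compositum $K'\overline{k}_0$. This happens for only finitely many geometric isogeny classes. On the other hand, the finite set of places of $k_1$ at which $j(E_0)$ has a pole depends only on the geometric isogeny class. By weak approximation it can be made to contain any given non-archimedean place other than that of $\fo$. So the lifts fall into infinitely many classes, and the claim follows.

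\step{2} Suppose that $R$ is a discrete valuation ring of mixed characteristic $(0,\ell)$, and let $a$ generate its maximal ideal $\fp$. By hypothesis some $x_0\in k(\fp)$ is transcendental over $\F_\ell$. The fiber of $x:\overline E\to\P^1$ over $x_0$ is an \'etale double cover of $\Spec k(\fp)$. Lift it to an \'etale double cover $\Spec R_2\to\Spec R$. Apply Step 1 with $\fo=\Z_{(\ell)}$, $k_0=\Q$ and $K'$ a field factor of $R_2\otimes_RK$, and let $E$ be the twist of $E_0$ by $R_2$. The tautological point above $x_0$ gives $\sigma\in E(k(\fp))$, of infinite order since $x_0$ is transcendental. The points of $E_0(K')$ are algebraic over $\Q$, so their reductions are algebraic over $\F_\ell$ and hence torsion.

\step{3} In all other cases we can find $\fo\subset R$, a height one prime $\fp$ and a field $k_0$ with $k_1\subset k_0\subset R_\fp$, over which $K$ is finitely generated. If $R$ has mixed characteristic $(0,\ell)$ and $\dim R\ge2$, choose $\fp$ not containing $\ell$ and put $k_0=\Q$. Otherwise $R$ is essentially of finite type over a field $k$. If $k$ is not algebraic over a finite field, take $k_0=k$ and any $\fp$. If $k$ is algebraic over $\F_\ell$, take $k_0=k(t)$ with $t$ and $\fp$ as follows. When $\dim R\ge2$, let $t$ be a non-zero non-unit and choose $\fp$ not containing $t$. When $\dim R=1$, let $t$ have transcendental residue.

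A non-zero element $b\in\fp$ is transcendental over $k_0$. So there is a surjective valuation $v:K^*\to\Z$, trivial on $k_0$, with $v(b)<0$. Multiplying an element of $R$ of odd valuation by a high even power of $b$, we get $a\in\fp$ with $v(a)$ negative and odd. Then $R_2=R[T]/(T^2-T-a)$ is an \'etale double cover which splits modulo $a$, and $K'=R_2\otimes_RK$ is a field ramified at $v$. Its involution $\tau$ acts trivially on the residue field at $v$, hence on the elements of $K'$ that are algebraic over $k_0$.

Take $E_0$ as in Step 1. By Northcott's theorem it has finitely many torsion points of degree at most $2$ over $k_1$. So for some $x_0$ in the maximal ideal of $\fo$, the points above $x_0$ have infinite order. The twist $E_1$ of $E_0$ by the \'etale double cover $x^{-1}(x_0)\to\Spec\fo$ then has an $\fo$-point of infinite order. Let $E$ be the twist of $(E_1)_R$ by $R_2$. As $E$ and $E_1$ agree modulo $a$, this point gives $\sigma\in E(R/a)$, which has infinite order over $k(\fp)\supset k_1$. Finally, $\tau$ fixes $E_1(K')$ by Step 1, so $E(K)$ is killed by $2$.
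\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Take $\fp$, $a$, $E$, $\sigma$ as in Lemma \ref{elliptic}, and write $E$ as a plane cubic. Since $R/a$ is local, there is an affine chart in which $E$ has an equation $G(x,y)=0$ and $\sigma$ is the origin. Then $G(0,0)\in aR$, and we define $C\subset\A^2_R$ by
\[
a^{-1}G(ax,ay)=0 .
\]
The map $C\to E$, $(x,y)\mapsto(ax,ay)$, identifies $C$ with the affine chart over $R[1/a]$. Modulo $a$ it factors through $\sigma$, and the fibers of $C$ over $V(a)$ are lines because $E$ is smooth along $\sigma$. So $Z=C\times\A^{d-2}$ is a smooth hypersurface in $\A^d_R$ with geometrically integral fibers.

Suppose that a non-empty open subset of $Z$ is finite over $\A^{d-1}_R$. For reasons of dimension it maps onto $\A^{d-1}_R$. Take a reduced component of the preimage of the zero section which dominates $\Spec R$, and localize at $\fp$. This gives a finite flat $R_\fp$-scheme $T$, of degree $n\ge1$, with a map $T\to C\to E$. The trace of this $T$-point, defined by the norm of line bundles, is a point of $E(R_\fp)$ with reduction $n\sigma$. This contradicts Lemma \ref{elliptic}.
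\end{proof}

\end{document}
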